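# Counting Jenkins–Strebel differentials with zeros of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Athreya, Eskin and Zorich found a closed formula for the leading term of the number of lattice Jenkins–Strebel differentials with one singular layer, in genus zero and with simple zeros. We give a closed formula in every genus and for zeros of arbitrary orders, odd or even. We use it to evaluate their sum over decorated trees for every genus zero stratum, also when one cylinder is left open. Finally, we prove that every genus zero cylinder diagram contributes a rational combination of multiple zeta values to the Masur–Veech volume.

## 1. Introduction

### 1.1. The counting function

Fix $g\ge0$, $l\ge1$ and a tuple $\mathbf d=(d_1,\dots,d_r)$ of positive integers with sum $|\mathbf d|$. Put
$$n=|\mathbf d|+4-4g-2l,\qquad v=r+n,$$
and assume $n\ge0$ and $v\ge1$. Consider connected ribbon graphs $\Gamma$ of genus $g$ with $l$ labelled faces, $r$ labelled vertices of valences $d_j+2$ (zeros), and $n$ labelled univalent vertices (simple poles). They have $E=v+l+2g-2$ edges.

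Let $\nu_\Gamma$ be the image of Lebesgue measure on edge lengths $\ell\in\mathbb R_{>0}^E$ under the map to face perimeters $w\in\mathbb R_{>0}^l$. Its Laplace transform is
$$\widehat\nu_\Gamma(\lambda)=\prod_{\text{edges }e}\frac1{\lambda_{e^+}+\lambda_{e^-}},$$
where $e^\pm$ are the faces on the two sides of $e$. Identifying measures with their generalized densities, define
$$F_{g,l,\mathbf d}(w)=2^{2g+v-1}\sum_\Gamma\frac{\nu_\Gamma}{|\operatorname{Aut}\Gamma|}.$$

If the dual graph of $\Gamma$ is not bipartite, the perimeter map sends $(\frac12\mathbb Z)^E$ onto $\{w\in(\frac12\mathbb Z)^l:\sum w_i\in\mathbb Z\}$. Lattice points in a fibre therefore have density $2^{E-l+1}=2^{2g+v-1}$. If the dual graph is bipartite, $\nu_\Gamma$ is supported on a hyperplane. So, off finitely many hyperplanes (walls), $F_{g,l,\mathbf d}$ is the leading term of the number of half-integer metrics with integer perimeters $w$. For $g=0$ and $\mathbf d=(1^m)$ it is the function $F_{m,n}$ of [AEZ14].

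### 1.2. Previous results

The main theorem of [AEZ14] is
$$F_{0,l,(1^m)}=\frac{m!}{k!}\sum_{b_1+\dots+b_l=k}\binom{k}{b_1,\dots,b_l}^2\prod_i w_i^{2b_i},\qquad k=\frac{m+n}2-1 .$$
That paper writes $\operatorname{Vol}\mathcal Q_1(1^K,-1^{K+4})$ as a sum over trees. It obtains the value of the sum from the volume formula of [AEZ16], which is proved by other means. The following is also known.

- **Simple zeros.** The sum over trees extends to all genera [DGZZ21] and to surfaces with boundary [ABC+].
- **Odd orders.** $F$ is a polynomial whose coefficients are integrals of $\psi$-classes over the Witten–Kontsevich cycles [K]. Duryev, Goujard and Yakovlev [DGY] use these polynomials to express volumes of odd strata, and compute them with the algorithm of [DIZ]. Möller and Prado [MP] treat the remaining case of two singularities.
- **Even orders.** Here $F$ is in general only piecewise polynomial. There are recursions for graphs with bipartite dual [Ba], and explicit formulas when such graphs have one vertex [Y]. Hock, Lindner and Wulkenhaar [HLW] treat the four-valent model by $x$–$y$ duality. For arbitrary valences, Borot and Wulkenhaar [BW] write the partition function at fixed matrix size as a Pfaffian. That formula does not separate genera or numbers of faces.
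- **Arithmetic.** The contribution of each type of square-tiled surface to a volume is conjectured to be a rational combination of multiple zeta values; see [DGY, §1.2]. This is known for one cylinder [DGZZ20]. It is also known for suitable sums of diagrams when the counting functions are polynomial [AEZ14, DGZZ21, Y].

### 1.3. The local formula

Let $\eta$ be a formal variable and put
$$m_i^\pm=\frac1{z_i}\pm\frac{\eta\, w_iz_i}{2},\qquad A(x,y)=\frac{x-y}{x+y},$$
$$P_d=\sum_{i=1}^l\frac{(m_i^+)^{d+2}-(m_i^-)^{d+2}}{(d+2)\,\eta},\qquad R_{ij}=\frac{A(m_i^+,m_j^+)\,A(m_i^-,m_j^-)}{A(m_i^+,m_j^-)\,A(m_i^-,m_j^+)} .$$
On functions that are polynomial in $w$ and rational in $z$, define a linear operator by
$$\mathcal O\big(w_1^{k_1}\cdots w_l^{k_l}f(z)\big)=(-\partial_{\lambda_1})^{k_1}\cdots(-\partial_{\lambda_l})^{k_l}f(\lambda).$$

**Theorem 1.** *For any $g,l,\mathbf d$ as above, let*
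$$\Omega(z,w)=\frac{n!}{2^{l-1}z_1^3\cdots z_l^3}\,[\eta^{2g+2l-2}]\;P_{d_1}\cdots P_{d_r}\sum_{\gamma}\prod_{ij\in\gamma}(R_{ij}-1),$$
*where $\gamma$ runs over connected simple graphs on $\{1,\dots,l\}$. Then the Laplace transform of $w_1^2\cdots w_l^2F_{g,l,\mathbf d}$ is $\mathcal O\Omega$. Equivalently, as distributions,*
$$F_{g,l,\mathbf d}(w)=\frac1{w_1^2\cdots w_l^2}\int e^{w\cdot z}\,\Omega(z,w)\,\frac{dz_1\cdots dz_l}{(2\pi \mathrm i)^l},\tag{1}$$
*where the $z_i$ run over vertical lines with distinct positive real parts.*

We have $P_d=\sum_iw_iz_i^{-d}+O(\eta^2)$ and $R_{ij}-1=2\eta^2w_iw_jK(z_i,z_j)+O(\eta^4)$, where
$$K(x,y)=\frac{x^3y^3(x^2+y^2)}{(x^2-y^2)^2}.$$
So in genus zero only trees $T$ on $\{1,\dots,l\}$ contribute:
$$\Omega=\frac{n!}{z_1^3\cdots z_l^3}\prod_{j=1}^r\Big(\sum_{i=1}^l\frac{w_i}{z_i^{d_j}}\Big)\sum_T\prod_{ij\in T}w_iw_jK(z_i,z_j).\tag{2}$$

**Corollary 2.** *If all $d_j$ are odd, then in every genus the contour in (1) may be replaced by a product of circles about $0$ with $|z_1|>\dots>|z_l|$. In genus zero this gives a finite sum with positive integer coefficients:*
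$$F_{0,l,\mathbf d}=\sum_{T,f,p}\binom{n}{b_1,\dots,b_l}\prod_{e\in T}p_e\prod_{i=1}^lw_i^{\,b_i+\deg_Ti+|f^{-1}(i)|-2}.\tag{3}$$
*Here $T$ is a tree on $\{1,\dots,l\}$, $f:\{1,\dots,r\}\to\{1,\dots,l\}$ is any map, $p$ assigns an odd positive integer to each edge of $T$, and*
$$b_i=2-2\deg_Ti+\sum_{f(j)=i}d_j+\sum_{ik\in T,\ k>i}p_{ik}-\sum_{ik\in T,\ k<i}p_{ik}.$$
*Terms with some $b_i<0$ are omitted.*

For example,
$$F_{0,2,(1,1)}=2(w_1^2+w_2^2),\quad F_{0,2,(3)}=3(w_1^2+w_2^2),\quad F_{0,3,(3)}=3,\quad F_{1,1,(3)}=\tfrac12w^2 .$$
These agree with [AEZ14] and with [DGY, §1.2], whose perimeters are $2w_i$. For a double zero, Theorem 1 gives $F_{0,2,(2)}=2\max(w_1,w_2)$ and $F_{1,1,(2)}=w/4$, as does direct enumeration.

### 1.4. The sums over trees

A *diagram* $\mathcal D$ consists of a finite tree, whose edges are called *cylinders*, and a genus zero ribbon graph (a *layer*) at each node. The faces of each layer are put in bijection with the cylinders at its node. In a *rooted* diagram one face, the root, is left without a cylinder.

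The diagram has *type* $\mathbf d$ if the vertices of all its layers are labelled zeros of orders $d_1,\dots,d_r$ and $n$ labelled poles. Then $n=|\mathbf d|+4$ for unrooted diagrams and $n=|\mathbf d|+2$ for rooted ones. Again put $v=r+n$.

Let $w_e$ and $w'_e$ be the perimeters of the two faces at a cylinder $e$. They are linear forms in the edge lengths $\ell$ of the layers. Define
$$I(\mathcal D)=2^{v-1}\int_{\ell>0}\ \prod_{e}\frac{w_e\,\delta(w_e-w_e')}{e^{w_e}-1}\;d\ell .\tag{4}$$
For a rooted diagram, define $I(\mathcal D;w)$ by also inserting $\delta(w-w_{\rm root})$. Let
$$S_{\mathbf d}=\sum I(\mathcal D),\qquad S_{\mathbf d}(w)=\sum I(\mathcal D;w)$$
be the sums over unrooted and rooted diagrams of type $\mathbf d$.

Equivalently, these are sums over decorated trees of $\int\prod F\prod_e\frac{2w_e\,dw_e}{e^{w_e}-1}$. Lemma 6 shows that an unrooted diagram contributes $2I(\mathcal D)/(v-3)!$ to the volume. For simple zeros, $2S_{\mathbf d}/(v-3)!$ is the tree sum of [AEZ14].

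Put
$$s(\theta)=\frac{\sin\pi\theta}{\pi},\qquad\omega_d=\pi^d\int_0^\pi\sin^{d+1}x\,dx,\qquad\phi_d(\theta)=\frac{(d+1)\,\omega_d}{s(\theta)^d}\int_\theta^{1/2}s(x)^d\,dx .$$

**Theorem 3.** *For every $\mathbf d$, writing $d_J=\sum_{j\in J}d_j$,*
$$S_{\mathbf d}(w)=\frac{1-e^{-w}}{w^2}\sum_{J\subset\{1,\dots,r\}}(d_J+2)\,(|\mathbf d|+r-|J|+1)!\prod_{j\notin J}\omega_{d_j}\int_{\frac12+\mathrm i\mathbb R}\frac{s'(\theta)e^{w\theta}}{s(\theta)^3}\prod_{j\in J}\big(w\,\phi_{d_j}(\theta)\big)\frac{d\theta}{2\pi\mathrm i},\tag{5}$$
*and*
$$S_{\mathbf d}=\pi^2\,(|\mathbf d|+r+1)!\;\omega_{d_1}\cdots\omega_{d_r}.\tag{6}$$

For example, $S_{(1)}(w)=w^2+\pi^2$ and $S_{(2)}(0^+)=8\pi^2$.

**Theorem 4.** *In every genus zero stratum $\mathcal Q(\mathbf d,-1^n)$, the contribution of each individual diagram to the Masur–Veech volume is a $\mathbb Q$-linear combination of multiple zeta values of weight at most $\dim_{\mathbb C}\mathcal Q(\mathbf d,-1^n)=v-2$.*

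**What is new.** The new results are Theorem 1 and Corollary 2 for general $\mathbf d$, formula (5), and Theorem 4. The last proves the multiple zeta value conjecture in genus zero.

Formula (6) is equivalent to the known formula $\operatorname{Vol}\mathcal Q_1(\mathbf d,-1^n)=2\pi^2\prod\omega_{d_j}$, conjectured by Kontsevich and proved in [AEZ16]. We do not use that result. We derive it by summing over trees.

The shape of (1) was suggested by the $x$–$y$ duality formulas [ABDKS], and we claim no novelty for purely trivalent or purely four-valent graphs. Theorem 1 does not determine the lattice counts on the walls. These matter for volumes in positive genus [DGY], and Theorems 3 and 4 concern genus zero only.

## 2. Proof of Theorem 1

We use Kontsevich's matrix model with an arbitrary potential, diagonalized as in [BW]. We give the parameter $\lambda_i$ multiplicity $N_i$ and extract the term linear in each $N_i$. This reduces the problem to a count of maps with one face.

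### 2.1. One face

Let $X$ be an $N\times N$ Hermitian matrix with density proportional to $e^{-\operatorname{tr}X^2/2}$. Expectations of products of traces of powers of $X$ are polynomials in $N$.

**Lemma 5.** *Let $M=\lambda^{-1}+\sqrt{\eta/\lambda}\,X$. For polynomials $f_1,\dots,f_q$ with $q\ge0$,*
$$\partial_\lambda^2\,[N^1]\Big(e^{N/(2\eta\lambda)}\,\mathbb E\prod_a\operatorname{tr}f_a(M)\Big)=\eta^{-1}\,\mathcal O\Big(z^{-3}\prod_a\big(f_a(m^+)-f_a(m^-)\big)\Big).$$

*Proof.* For $q=0$ both sides equal $\eta^{-1}\lambda^{-3}$. For $q\ge1$ the expectation is divisible by $N$, so the exponential prefactor can be dropped.

We first prove the replica formula of Brézin and Hikami [BH]. With $\tau=\sum x_a$, it reads
$$C(x_1,\dots,x_q):=[N^1]\,\mathbb E\prod_a\operatorname{tr}e^{x_aX}=\tau^{-2}\prod_a2\sinh(x_a\tau/2).\tag{7}$$
Gaussian integration by parts gives
$$\sum_ax_a\partial_{x_a}C=\sum_ax_a\int_0^{x_a}C(\sigma,x_a-\sigma,\dots)\,d\sigma+\sum_{a\ne b}x_ax_b\,C(x_a+x_b,\dots),$$
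where the dots stand for the unchanged arguments. The right side raises degrees by two. Hence these equations determine all the power series $C$ from their constant terms $\delta_{q,1}$.

The right side of (7) has these constant terms. Substitute it and put $c_a=\coth(x_a\tau/2)$. After division by $C$, the three sums become
$$\tau\sum_a x_ac_a-2,\qquad\sum_a x_a^2c_a-2,\qquad\sum_{a\ne b}x_ax_bc_a .$$
The first is the sum of the other two, which proves (7).

It suffices to prove the lemma for the generating functions $f_a(m)=e^{x_am}$. Write $\prod_a2\sinh(\eta x_a\sigma/2)=\sum_{k\ge1}h_k\sigma^k$. By (7), the two sides of the lemma are
$$\eta^{-1}\sum_kh_k\,\partial_\lambda^2\big(\tau^{k-2}\lambda^{1-k}e^{\tau/\lambda}\big)\qquad\text{and}\qquad\eta^{-1}\sum_kh_k\,(-\partial_\lambda)^k\big(\lambda^{k-3}e^{\tau/\lambda}\big).$$
Both derivatives equal $\sum_{j\ge\max(0,k-2)}\frac{(j+1)(j+2)}{(j+2-k)!}\tau^j\lambda^{-j-3}$. ∎

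### 2.2. The matrix model

Let $u_1,u_2,\dots$ be formal variables and $u_{\mathbf d}=u_{d_1}\cdots u_{d_r}$. Put
$$\Phi_{g,l}=2\sum_{\mathbf d}\frac{u_{\mathbf d}}{r!\,n!}F_{g,l,\mathbf d},\qquad V(m)=\sum_du_d\frac{m^{d+2}}{d+2},\qquad U(z)=\sum_du_dz^{-d}.$$
All statements about series in $u$ are meant coefficientwise. Since $n\ge0$, each monomial in $u$ involves only finitely many graphs.

Fix $0<\lambda_1<\dots<\lambda_l$ and positive integers $N_i$. Let $\Lambda$ be the diagonal matrix in which $\lambda_i$ occurs $N_i$ times. For $\eta>0$, let $M$ be Hermitian with density proportional to $\exp\big(\operatorname{tr}(2M-\Lambda M^2)/2\eta\big)$. Set
$$Z=e^{\operatorname{tr}\Lambda^{-1}/2\eta}\;\mathbb E\,e^{\operatorname{tr}V(M)/\eta}.$$
This is the expectation of $e^{\operatorname{tr}(M+V(M))/\eta}$ for the centred Gaussian with propagator $2\eta/(\Lambda_a+\Lambda_b)$.

By Wick's theorem, $\log Z$ is a sum over connected ribbon graphs with faces coloured by $1,\dots,l$. Each vertex gives a factor $\eta^{-1}$, each edge a propagator, and each face of colour $i$ a factor $N_i$. Hence
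$$[N_1\cdots N_l]\log Z=2^{l-2}\sum_g\eta^{2g-2+l}\,\widehat\Phi_{g,l}(\lambda).\tag{8}$$

Let $M_i=\lambda_i^{-1}+\sqrt{\eta/\lambda_i}\,X_i$ be independent matrices of sizes $N_i$, with eigenvalues $m_{ia}$. We claim the following equality of asymptotic expansions as $\eta\to0$:
$$\prod_{i<j}A(\lambda_j,\lambda_i)^{N_iN_j}\;\mathbb E\,e^{\operatorname{tr}V(M)/\eta}=\mathbb E\Big[\prod_ie^{\operatorname{tr}V(M_i)/\eta}\prod_{i<j}\prod_{a,b}A(m_{ia},m_{jb})\Big].\tag{9}$$
On both sides we restrict to positive definite matrices. This changes the left side by an exponentially small amount, and it ensures $|A|\le1$ on the right.

To prove (9), diagonalize $M$, with eigenvalues $m_b$ and Jacobian $\Delta(m)^2$. Here $\Delta$ is the Vandermonde determinant. By the Harish-Chandra–Itzykson–Zuber formula [IZ] with repeated eigenvalues, the unitary average of $e^{-\operatorname{tr}\Lambda M^2/2\eta}$ is
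$$c\;\frac{\det\big(m_b^{2k}e^{-\lambda_im_b^2/2\eta}\big)_{(i,k),\,b}}{\Delta(m^2)\prod_{i<j}(\lambda_j-\lambda_i)^{N_iN_j}},\qquad0\le k<N_i .$$
Here and below, $c$ denotes a constant times a power of $\eta$, depending only on the $N_i$.

Expand the determinant along its $l$ blocks of rows. By symmetry, all terms have the same integral. In one term, the factor $\Delta(m)^2/\Delta(m^2)$ and the minors combine to
$$\pm\prod_i\Big(\Delta(m_{i1},\dots,m_{iN_i})^2\prod_ae^{-\lambda_im_{ia}^2/2\eta}\Big)\prod_{i<j}\prod_{a,b}A(m_{ia},m_{jb}).$$
The Gaussian normalizing constant of $M$ is the product of those of the $M_i$ times $c\prod_{i<j}(\lambda_i+\lambda_j)^{-N_iN_j}$. This proves (9) up to a factor $c$. Setting $u=0$ and letting $\eta\to0$ shows that this factor is $1$, because $A(1/\lambda_i,1/\lambda_j)=A(\lambda_j,\lambda_i)$.

### 2.3. Extracting the multilinear term

Write the product of the $A(m_{ia},m_{jb})$ in (9) as $e^{B}$, with
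$$B=B_0+B_1,\qquad B_0=\sum_{i<j}N_iN_j\log A(\lambda_j,\lambda_i).$$
Then $B_1$ is a power series in $\sqrt\eta$ without constant term. Its coefficients are polynomials in the $N_i$ and in traces of powers of the $X_i$.

After division by $e^{B_0}$, every coefficient in $u$ and $\eta$ on either side of (9) is therefore a polynomial in the $N_i$. So (9) is an identity of formal series in the $N_i$. Moreover, only finitely many terms $B^p/p!$ contribute to a given coefficient in $N$, $u$ and $\eta$.

Multiply (9) by $e^{\operatorname{tr}\Lambda^{-1}/2\eta}$, take the coefficient of $N_1\cdots N_l$, and apply $\prod_i\partial_{\lambda_i}^2$. At a given point $\lambda$ and a given order in $\eta$, the result depends on only finitely many derivatives of $\log A$. We may thus replace $\log A$ by a Taylor polynomial and apply Lemma 5 to each $M_i$.

The lemma replaces each sum $\sum_af(m_{ia})$ by $f(m_i^+)-f(m_i^-)$. It therefore replaces $B$ by $\sum_{i<j}\log R_{ij}$, and $\sum_i\operatorname{tr}V(M_i)/\eta$ by $\sum_du_dP_d$. We obtain
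$$\prod_i\partial_{\lambda_i}^2\,[N_1\cdots N_l]\big(e^{B_0}Z\big)=\eta^{-l}\,\mathcal O\Big(\prod_iz_i^{-3}\;e^{\sum u_dP_d}\prod_{i<j}R_{ij}\Big).$$

The same identity holds for every nonempty subset of $\{1,\dots,l\}$. Its left side is a sum, over set partitions, of products of the corresponding quantities for $B_0+\log Z$. On the right, expand $\prod(1+(R_{ij}-1))$ over simple graphs and split each graph into components. This gives a sum over set partitions of the same form. Induction on $l$ and (8) now give
$$\prod_i\partial_{\lambda_i}^2\Big(2^{l-2}\sum_g\eta^{2g-2+l}\widehat\Phi_{g,l}+\delta_{l,2}\log A(\lambda_2,\lambda_1)\Big)=\eta^{-l}\,\mathcal O\Big(\prod_iz_i^{-3}\;e^{\sum u_dP_d}\sum_\gamma\prod_{ij\in\gamma}(R_{ij}-1)\Big).\tag{10}$$

The coefficients on both sides are rational functions, so the ordering of the $\lambda_i$ no longer matters. Apply $\partial_{u_{d_1}}\cdots\partial_{u_{d_r}}$ at $u=0$ and compare powers of $\eta$. The logarithm affects only the excluded case $v=0$. This shows that the Laplace transform of $\prod w_i^2\cdot F_{g,l,\mathbf d}$ is $\mathcal O\Omega$.

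The coefficients of $\Omega$ have poles only at $z_i=0$ and $z_i=\pm z_j$, so they have polynomial growth on the contour in (1). Laplace inversion and integration by parts give (1). ∎

For later use, the lowest order in $\eta$ of (10) is
$$\prod_i\partial_{\lambda_i}^2\big(\widehat\Phi_{0,l}+\delta_{l,2}\log A(\lambda_2,\lambda_1)\big)=2\,\mathcal O\,\Theta_{\{1,\dots,l\}},\tag{11}$$
where
$$\Theta_J=\prod_{i\in J}\frac{e^{w_iU(z_i)}}{z_i^3}\sum_{T\text{ tree on }J}\ \prod_{ij\in T}w_iw_jK(z_i,z_j).$$

## 3. Proof of Corollary 2

The substitution $(z_i,w_i)\mapsto(-z_i,-w_i)$ sends $m_i^\pm$ to $-m_i^\mp$. It fixes $P_d$ for odd $d$. It also fixes $R_{ij}$, because $A(-x,y)=1/A(x,y)$. So it changes the sign of $\Omega$, and $\mathcal O\Omega$ is odd in each $\lambda_i$.

By Theorem 1 and the formula for $\widehat\nu_\Gamma$, the poles of $\mathcal O\Omega$ lie on the hyperplanes $\lambda_i=0$ and $\lambda_i=-\lambda_j$. By parity, a pole on $\lambda_i=-\lambda_j$ would force one on $\lambda_i=\lambda_j$. Hence $\mathcal O\Omega$ is a Laurent polynomial. All its exponents are negative, since it tends to $0$ when any $\lambda_i\to+\infty$.

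Its inverse Laplace transform is therefore $(2\pi\mathrm i)^{-l}\oint e^{w\cdot\lambda}\,\mathcal O\Omega\,d\lambda$ over any product of circles about $0$. Choose circles with decreasing radii and integrate by parts. This proves the first assertion.

For $i<k$ we have, on this contour,
$$K(z_i,z_k)=\sum_{p\ge1\text{ odd}}p\,z_i^{2-p}z_k^{2+p}.$$
Expand (2). In the term indexed by $(T,f,p)$, the exponent of $z_i$ is $-1-b_i$ and the exponent of $w_i$ is $\deg_Ti+|f^{-1}(i)|$. The residue in $z_i$ gives $w_i^{b_i}/b_i!$ if $b_i\ge0$, and $0$ otherwise.

Finally $\sum b_i=|\mathbf d|+4-2l=n$, which gives (3). The sum is finite because $T$, $f$ and $b$ determine $p$. ∎

## 4. Diagrams and volumes

We first explain how to evaluate (4). Choose a base layer; for a rooted diagram, take the layer of the root face. For each cylinder, use its delta function to eliminate the length of one edge on its boundary farther from the base. Then integrate layer by layer, starting from the leaves.

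The part of the diagram beyond a cylinder $e$ yields a function of $w_e$ that is bounded by a polynomial. To see this, consider the first layer beyond $e$. By induction, all its other faces carry bounded, exponentially decaying weights. The edges not adjacent to $e$ therefore contribute at most a constant. The remaining edges range over a simplex of size proportional to $w_e$.

Thus $I(\mathcal D)$ converges and $I(\mathcal D;w)$ is polynomially bounded. Both are multilinear in the measures $\nu_\Gamma$ of the layers.

In the normalization of [AEZ14], the lattice points of a genus zero stratum are the surfaces tiled by squares of side $1/2$, with labelled singularities at vertices of the tiling. The *degree* of such a surface is twice its area, and
$$\operatorname{Vol}\mathcal Q_1=2(v-2)\lim_{D\to\infty}D^{-(v-2)}\,\#\{\text{lattice points of degree}\le D\}.$$

**Lemma 6.** *The surfaces with horizontal diagram $\mathcal D$ contribute $2I(\mathcal D)/(v-3)!$ to the volume.*

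*Proof.* Let $\mathcal D$ have $k$ cylinders. By Euler's formula, its layers have $v-2$ edges in total. A surface is specified by positive half-integer lengths $\ell$ with $w_e=w_e'$, heights $h_e/2$ with $h_e\in\mathbb Z_{>0}$, and one of $2w_e$ twists for each cylinder. Its degree is $\sum h_ew_e$. Labelled planar layers have no nontrivial automorphisms, so there is no overcounting.

Let $\epsilon_1,\dots,\epsilon_k$ be the standard basis of $\mathbb R^k$. The map $\ell\mapsto(w_e-w'_e)_e$ sends a generator of $(\frac12\mathbb Z)^{v-2}$ to $\frac12(\pm\epsilon_a\pm\epsilon_b)$ if its edge separates distinct cylinders $a$ and $b$. It sends it to $\pm\epsilon_a$ if the edge has cylinder $a$ on both sides.

The adjacency graph of the cylinders is connected, and the second case occurs at the leaves. So the image lattice is $\{c\in(\frac12\mathbb Z)^k:\sum c_e\in\mathbb Z\}$. The kernel lattice therefore has density $2^{v-k-1}$ with respect to $\prod\delta(w_e-w'_e)\,d\ell$.

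As $\beta\to0^+$, convergence of Riemann sums gives
$$\sum_{\text{surfaces}}e^{-\beta\deg}=\sum_\ell\prod_e\frac{2w_e}{e^{\beta w_e}-1}\sim\beta^{-(v-2)}I(\mathcal D).$$
Here the rescaled summand is continuous, bounded and exponentially decaying on the closed cone. By Karamata's Tauberian theorem, the number of surfaces of degree at most $D$ is asymptotic to $I(\mathcal D)D^{v-2}/(v-2)!$. ∎

## 5. Proof of Theorem 3

We attach a meromorphic function $y(\lambda)$ to the sum over rooted diagrams. The local formula controls its expansion at $\lambda=0$, and summation over cylinder heights makes it symmetric about $\lambda=1/2$. Together with growth bounds, these two facts determine it.

### 5.1. The expansion at zero

Call $t(w)$ *admissible* if it is a series in $u$ whose coefficients are measurable functions on $\mathbb R_{>0}$, each bounded by a multiple of $e^{-cw}$ for every $c<1$. Put
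$$Y_t(w)=\sum_{l\ge0}\frac1{l!}\int\Phi_{0,l+1}(w,w_1,\dots,w_l)\prod_{i=1}^lt(w_i)\,dw_i,$$
$$y_t(\lambda)=\int_0^\infty\big(wY_t(w)e^{-\lambda w}+2t(w)\cosh\lambda w\big)\,dw\qquad(0<\operatorname{Re}\lambda<1).$$
At $u=0$ we have $Y_t=1$ and $y_t=\lambda^{-2}+O(1)$. Part (b) of the next lemma is analogous to the involution identity of [HW] for the four-valent model.

**Lemma 7.** *Let $t$ be admissible.*

*(a) The coefficients of $y_t$ extend meromorphically to $|\operatorname{Re}\lambda|<1$, with a pole only at $0$. They are bounded on $\{|\operatorname{Re}\lambda|\le\frac12,\ |\operatorname{Im}\lambda|\ge1\}$.*

*(b) Let $\zeta=y_t^{-1/2}\in\mathbb C((\lambda))[[u]]$, with $\zeta|_{u=0}=\lambda+O(\lambda^3)$. Then there are $c_j\in\mathbb C[[u]]$ such that*
$$\lambda=\zeta+U(\zeta)+\sum_{j\ge1}c_j\zeta^{2j+1}.\tag{12}$$

*Proof.* (a) Consider one graph contributing to $Y_t$. Suppose $j$ of its edges have the distinguished face on both sides. Let $\ell'$ be the lengths of the other edges, and let $w'$ be their contribution to the distinguished perimeter. The graph contributes to $\widehat Y_t(\lambda)$ a multiple of
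$$(2\lambda)^{-j}\int e^{-\lambda w'}\prod_{i=1}^lt(w_i)\,d\ell'.\tag{13}$$
We have $0\le w'\le\sum\ell'_e\le\sum_{i=1}^l w_i$. So for every $c<1$, the integral and its derivative are holomorphic and bounded on $\operatorname{Re}\lambda>-c$. The $\cosh$ term of $y_t$ is holomorphic and bounded on $|\operatorname{Re}\lambda|<c$. This proves (a).

(b) *Reduction to exponential weights.* The series $\zeta$ is a formal coordinate, so $\lambda$ has a unique expansion in $\mathbb C((\zeta))[[u]]$. Equation (12) prescribes some of its coefficients. By (13), the pole orders of the coefficients of $y_t$ are bounded independently of $t$. So each coefficient of the expansion is a fixed polynomial in finitely many Laurent coefficients of $y_t$.

Suppose first that $t$ does not depend on $u$. By (13), each required identity has the form
$$\sum_l\int t(w_1)\cdots t(w_l)\,d\kappa_l(w)=0 .$$
The sum is finite, and the $\kappa_l$ are symmetric signed measures of polynomial growth on $\mathbb R_{>0}^l$, independent of $t$.

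It suffices to show that all $\kappa_l$ vanish. The case where $t$ depends on $u$ then follows by letting $t$ depend on a second copy of the variables and identifying the two copies.

By injectivity of the Laplace transform, it is enough to prove (12) for
$$t(w)=\sum_i\varepsilon_i\,w^2e^{-\lambda_iw}.$$
Here the sum is finite, the $\lambda_i>1$ are distinct, and the $\varepsilon_i$ are commuting variables with $\varepsilon_i^2=0$.

*Exponential weights.* Put $\varepsilon_J=\prod_{i\in J}\varepsilon_i$. Since
$$\int_0^\infty2e^{-\lambda_iw}\cosh\lambda w\,dw=-\partial_\lambda\log A(\lambda_i,\lambda),$$
formula (11) gives
$$-y_t'(\lambda)=2\sum_J\varepsilon_J\,\mathcal O\,\Theta_{J\cup\{0\}},\qquad\lambda_0=\lambda .$$
Deleting node $0$ from a tree leaves a set of trees, each with one marked node. Write $\mathcal O_J$ for $\mathcal O$ acting on the variables indexed by $J$. Then
$$-y_t'=\mathcal O_0\big(2z_0^{-3}e^{w_0H(z_0)}\big),\qquad H=U+\rho,$$
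where
$$\rho(z)=\sum_{J\ne\emptyset}\varepsilon_J\,\mathcal O_J\Big(\Theta_J\sum_{i\in J}w_iK(z,z_i)\Big).$$
By the form of $K$, the coefficients of $\rho$ are odd rational functions of $z$. They are $O(z^3)$ at $0$ and $O(z)$ at infinity.

Let $\xi(\lambda)$ be the formal solution of $\xi+H(\xi)=\lambda$. Lagrange's formula
$$\sum_{k\ge0}\frac{(-\partial_\lambda)^k}{k!}\big(H(\lambda)^kf(\lambda)\big)=f(\xi)\,\xi'$$
gives $-y_t'=2\xi^{-3}\xi'$. The coefficients of $y_t$ and of $\xi^{-2}$ are rational and vanish at infinity, so $y_t=\xi^{-2}$. Thus $\zeta=\xi$ and $\lambda=\zeta+U(\zeta)+\rho(\zeta)$, which has the form (12). ∎

### 5.2. Summing over rooted diagrams

From now on put
$$Y(w)=2\sum_{\mathbf d}\frac{u_{\mathbf d}\,S_{\mathbf d}(w)}{r!\,(|\mathbf d|+2)!},\qquad t(w)=\frac{w\,Y(w)}{e^w-1},\qquad y=y_t .$$
By §4, $t$ is admissible. A rooted diagram is a root layer with a rooted diagram attached by a cylinder to each non-root face. The weight $2^v$ is multiplicative under this decomposition, so $Y=Y_t$. Substituting $wY=(e^w-1)t$ gives
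$$y(\lambda)=\int_0^\infty t(w)\big(e^{\lambda w}+e^{(1-\lambda)w}\big)\,dw .\tag{14}$$
In particular $y(1-\lambda)=y(\lambda)$. At $u=0$ we get $y=\sum_{h\in\mathbb Z}(\lambda+h)^{-2}=s(\lambda)^{-2}$.

Define $a\in\mathbb R[[u]]$ and $L$ by
$$a=1+\sum_du_d\,\omega_d\,a^{d+1},\qquad L(\theta)=\theta+\sum_du_d\,a^d\,\phi_d(\theta).$$

**Proposition 8.** $y(L(\theta))=a^2/s(\theta)^2$, *where composition means Taylor expansion in $u$.*

*Proof.* Define $y^*$ by $y^*(L(\theta))=a^2s(\theta)^{-2}$. We check that $y^*$ shares the properties of $y$, and then show that these properties force $y=y^*$.

*Growth.* Each $\phi_d$ is meromorphic on $|\operatorname{Re}\theta|<1$, with a pole only at $0$. On smaller strips, $\phi_d$ and its derivatives are bounded as $|\operatorname{Im}\theta|\to\infty$, because $\int_\theta^{1/2}s^d=O(e^{\pi d|\operatorname{Im}\theta|})$.

Each coefficient of $y^*$ is a sum of derivatives of $s^{-2}$ multiplied by polynomials in the $\phi_d$ and their derivatives. So $y^*$ has the properties in Lemma 7(a) and decays exponentially on vertical lines.

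*Symmetry.* We have $\phi_d(1-\theta)=-\phi_d(\theta)$. Hence $L(1-\theta)=1-L(\theta)$ and $y^*(1-\lambda)=y^*(\lambda)$.

*Expansion at zero.* Wallis' integrals give $(d+1)\,\omega_d\int_0^{1/2}s^d=1$. Hence near $\theta=0$,
$$\phi_d=s^{-d}-(d+1)\,\omega_d\,s^{-d}\int_0^\theta s^d=s^{-d}-\omega_d\,s+(\text{odd powers }s^3,s^5,\dots).$$
Also $\theta$ is $s$ plus higher odd powers of $s$. Put $s=a\zeta$ in $L$. The polar part is $U(\zeta)$, and the coefficient of $\zeta$ is $a-\sum u_d\omega_da^{d+1}=1$. So $y^*$ satisfies (12) with some constants $c_j^*$.

*Uniqueness.* The series $y$ and $y^*$ agree at $u=0$. Suppose they agree in degrees below $p\ge1$. Then so do $c_j$ and $c_j^*$. Fix a monomial of degree $p$, and let $\psi(\lambda)$ and $\gamma_j$ be its coefficients in $y-y^*$ and $c_j-c_j^*$.

The corresponding difference in $\zeta$ is $-\frac12s^3\psi$. At $u=0$, the right side of (12) is the inverse function of $s$. Subtracting the two versions of (12) therefore gives
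$$-\frac{s^3\psi}{2s'}+\sum_{j\ge1}\gamma_js^{2j+1}=0,\qquad\text{that is,}\qquad\psi=2s'\sum_{j\ge1}\gamma_js^{2j-2}.$$

So $\psi$ is even and has no pole at $0$. For $0<\operatorname{Re}\lambda<1$ we then have $\psi(\lambda)=\psi(1-\lambda)=\psi(\lambda-1)$. Thus $\psi$ extends to a bounded periodic entire function, and is constant. It tends to $0$ along $\operatorname{Re}\lambda=\frac12$, by (14) and the Riemann–Lebesgue lemma. Hence $\psi=0$, which completes the induction. ∎

### 5.3. Proof of (5)

All contour integrals below run upwards along the line with real part $\frac12$. By (14),
$$y(\tfrac12+\mathrm ix)=\int_{\mathbb R}e^{|w|/2}\,t(|w|)\,e^{\mathrm ixw}\,dw .\tag{15}$$
Fourier inversion gives $e^wt(w)=\int y(\lambda)e^{\lambda w}\frac{d\lambda}{2\pi\mathrm i}$.

Integrate by parts and substitute $\lambda=L(\theta)$. This substitution is valid coefficientwise. Indeed, $f(L)L'-f$ is the derivative of $\sum_{k\ge1}f^{(k-1)}(L-\theta)^k/k!$, which decays at both ends of the line. We get
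$$Y(w)=\frac{1-e^{-w}}{w^2}\int2a^2\,\frac{s'(\theta)}{s(\theta)^3}\,e^{wL(\theta)}\,\frac{d\theta}{2\pi\mathrm i}.\tag{16}$$

For $p\ge1$ and a tuple $\mathbf e=(e_1,\dots,e_k)$, Lagrange inversion gives
$$\partial_{u_{e_1}}\cdots\partial_{u_{e_k}}a^p\big|_{u=0}=p\,\frac{(p+|\mathbf e|+k-1)!}{(p+|\mathbf e|)!}\,\omega_{e_1}\cdots\omega_{e_k}.\tag{17}$$

Apply $\partial_{u_{d_1}}\cdots\partial_{u_{d_r}}$ at $u=0$ to (16). Let $J$ index the derivatives that act on the variables $u_d$ appearing explicitly in $L$. They produce $\prod_{j\in J}w\,a^{d_j}\phi_{d_j}$. The other $r-|J|$ derivatives act on $a^{d_J+2}$. They are evaluated by (17), with $p=d_J+2$ and $p+|\mathbf e|=|\mathbf d|+2$. This gives (5).

### 5.4. Proof of (6)

Now let $n=|\mathbf d|+4$ and $v=n+r$. Replacing each $e^{w_e}$ by $e^{\beta w_e}$ in (4) multiplies $I(\mathcal D)$ by $\beta^{-(v-2)}$. Differentiating at $\beta=1$ expresses $(v-2)I(\mathcal D)$ as a sum over a marked cylinder, whose weight becomes $w^2e^w/(e^w-1)^2$.

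Cutting the marked cylinder leaves an unordered pair of rooted diagrams. Using (15), Plancherel's theorem and Proposition 8, we get
$$\sum_{\mathbf d}\frac{u_{\mathbf d}}{r!\,n!}(v-2)S_{\mathbf d}=\frac14\int_0^\infty e^wt(w)^2dw=\frac18\int y^2\frac{d\lambda}{2\pi\mathrm i}=\frac{a^4}8\int\frac{L'(\theta)}{s(\theta)^4}\frac{d\theta}{2\pi\mathrm i}.$$

We have $\int s^{-4}\frac{d\theta}{2\pi\mathrm i}=\frac{2\pi^2}3$. Also $\phi_d'+d\,(s'/s)\,\phi_d=-(d+1)\omega_d$. Multiplying this by $s^{-4}$ and integrating by parts gives
$$\int s^{-4}\phi_d'\,d\theta=-\frac{4(d+1)}{d+4}\,\omega_d\int s^{-4}\,d\theta .$$
The series above therefore equals
$$\frac{\pi^2}3\Big(\frac{a^4}4-\sum_du_d\,\omega_d\,\frac{d+1}{d+4}\,a^{d+4}\Big).$$
By (17) and $\sum_j(d_j+1)=v-4$,
$$(v-2)S_{\mathbf d}=\frac{\pi^2}3\big((v-1)!-(v-4)(v-2)!\big)\prod_j\omega_{d_j}=\pi^2(v-2)!\prod_j\omega_{d_j}.$$
This is (6). ∎

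## 6. Proof of Theorem 4

We use Brown's theorem [Br] in the following form. An absolutely convergent integral
$$\int_{0<x_1<\dots<x_m<1}\ \prod_ix_i^{a_i}(1-x_i)^{b_i}\prod_{i<j}(x_j-x_i)^{c_{ij}}\,dx$$
with integer exponents is a $\mathbb Q$-linear combination of multiple zeta values of weight at most $m$. The number $1$ counts as the value of weight $0$.

By Lemma 6, it suffices to write $I(\mathcal D)$ as a rational combination of such integrals with $m=v-2$.

**Step 1: remove cycles from the dual graphs.** The measure $\nu_\Gamma$ depends only on the dual multigraph $G$ of $\Gamma$, whose nodes are the faces. The formula $\widehat\nu_G=\prod_{ij\in G}(\lambda_i+\lambda_j)^{-1}$, the integral (4) and its evaluation in §4 make sense for any connected multigraphs with at least one edge. Loops are allowed.

Order the pairs $\{i,j\}$ totally, with the loops first. Suppose $G$ has a cycle of length at least $3$, and consider the forms $f=\lambda_i+\lambda_j$ of its edges.

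- If the length is even, let $f_0$ be the smallest of these forms. It is a signed sum of the others.
- If the length is odd, let $f_0=2\lambda_i$ for a node $i$ of the cycle. It is a signed sum of all of them.

In either case, multiply $\widehat\nu_G$ by $1=\sum\pm f/f_0$. In each resulting term, one edge of the cycle is replaced by a smaller edge. Connectedness and the number of edges are preserved, and the process terminates.

By multilinearity, we may thus assume that each $G$ is a tree with multiple edges and loops added. Each of the resulting integrals converges, by §4.

**Step 2: build a planar network.** Take the faces of all layers as nodes. The cylinders and the non-loop edges of the graphs $G$ form a tree with multiple edges. Colour its nodes black and white so that adjacent nodes have different colours.

Orient each cylinder from white to black and give it flow $w_e$. Orient each other edge from black to white and give it flow equal to its length. Replace each loop by an edge between its node and a new node $\infty$, with flow equal to twice its length. This edge points away from a black node and towards a white one.

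The constraints in (4) now say exactly that the flow is conserved at every node.

Next replace each cylinder by two parallel edges with positive flows $\tau_e$ and $w_e-\tau_e$. Integration over $\tau_e$ absorbs the factor $w_e$ in (4). Up to a rational factor, the integral becomes the integral of $\prod_e(e^{w_e}-1)^{-1}$ over the cone of positive circulations.

If there are $k$ cylinders, the network has $2k+1$ nodes and $v-2+2k$ edges. So its space of circulations has dimension $v-2$. The network is planar, since it is a tree with multiple edges together with one extra node. Draw it with parallel edges side by side.

**Step 3: pass to potentials.** A circulation on a connected plane graph is given by potentials $p_\alpha$ on the complementary regions, unique up to a common constant. The flow through an edge is the difference of the potentials on its two sides. Each $w_e$ is also a difference $p_\alpha-p_\beta$, because its two edges are drawn side by side. This linear change of variables has rational Jacobian.

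Up to a null set, the cone is a finite union of chambers, each given by a total order of the potentials. On a chamber, normalize the least potential to $0$ and put $x_\alpha=e^{-p_\alpha}$. One of the $x_\alpha$ equals $1$, and the others range over $0<x_1<\dots<x_{v-2}<1$. Moreover
$$\frac1{e^{p_\alpha-p_\beta}-1}=\frac{x_\alpha}{x_\beta-x_\alpha},\qquad|dp_\alpha|=\frac{dx_\alpha}{x_\alpha}.$$

Each chamber therefore gives an integral of Brown's form with $m=v-2$. It converges, because the integrand is positive and the integral over the whole cone is finite. ∎
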